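\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\bPi}{\mathbf\Pi}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\inj}{inj}

\title{Real Bases, Continued Fractions and the Borel Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

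\begin{document}
\maketitle

\begin{abstract}
We show that normality to countably many multiplicatively independent real bases and normality of the continued fraction can be made to encode arbitrary $\bPi^0_3$ conditions, all at once, by one continuous map. No arithmetic hypothesis is imposed on the bases. For algebraic bases the result is effective. In particular, the set of continued fraction normal, absolutely abnormal numbers is $\bPi^0_4$-complete.
\end{abstract}

\section{Introduction}

What does the normality of a number in some numeration systems reveal about its normality in the others? For integer bases, Schmidt~\cite{Sch} showed that multiplicative dependence is the only constraint. Ki and Linton~\cite{KL} proved that normality to one integer base is $\bPi^0_3$-complete. Becher, Heiber and Slaman~\cite{BHS} did the same for absolute normality, with a computable reduction whose outputs are normal either to all integer bases or to none. Becher and Slaman~\cite{BS} then controlled multiplicatively independent integer bases separately, each by its own $\Pi^0_3$ condition.

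Less is known beyond integer bases. Normality to one real base, or for continued fractions, is $\bPi^0_3$-complete~\cite{AJKM}, but separating two systems is harder. The results of Hochman and Shmerkin~\cite{HS} give numbers normal to a base $\beta$ and not to an independent base $\gamma$, provided that $\beta$ is a Pisot number. They leave open whether their method can dispense with this hypothesis; see also \cite[Problem 4.2]{Alg}. Jackson, Mance and Vandehey~\cite{JMV} proved that the set of numbers that are continued fraction normal but not normal to a given integer base is $D_2(\bPi^0_3)$-complete. They left the opposite difference open, and for the continued fraction normal, absolutely abnormal numbers they obtained $D_2(\bPi^0_3)$-hardness.

We extend the theorems of \cite{BHS} and \cite{BS} to arbitrary real bases together with continued fractions, and we determine the exact complexity of both sets just mentioned. As in \cite{Sch,BS}, normality to one base is destroyed by choosing digits from a Cantor set. The main point is that this preserves normality to every independent real base, Pisot or not. We prove it by an entropy argument derived from the work on Furstenberg's intersection conjecture \cite{Fur,Shm,Wu}. Its two guiding ideas are taken from Austin's proof~\cite{Aus}: conditioning on a rotation does not lower entropy, and two points determine a slope. To preserve continued fraction normality we use a theorem of B\'enard, He and Zhang~\cite{BHZ}, which supplies the uniformity missing from the almost-everywhere theorem of Simmons and Weiss~\cite{SW}.

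\section{Preliminaries}

\noindent{\bf Notation.}
We write $\N=\{1,2,\dots\}$, $\log=\log_2$ and $\ee(t)=e^{2\pi it}$. Shannon entropy and mutual information are denoted by $H$ and $I$. A \emph{block} is a finite sequence of nonnegative integers, $|u|$ is the length of $u$, and $\occ(v,u)$ counts the occurrences of $u$ in $v$. For a sequence $a$, the block of its terms in positions $m+1,\dots,n$ is $a(m,n]$.

\subsection{On normal numbers}

A \emph{base} is a real number $\beta>1$ or the symbol $\cf$. Two bases are \emph{dependent}, written $b\sim c$, if they are equal, or if both are real and $\log b/\log c\in\Q$.

Let $T_\beta x=\beta x-\lfloor\beta x\rfloor$. The expansion $(x)_\beta$ of $x\in[0,1)$ has digits $\lfloor\beta T_\beta^{n-1}x\rfloor$, $n\ge1$. The Parry measure $\mu_\beta$ is invariant and ergodic for $T_\beta$, with density proportional to $\sum_{n\ge0}\beta^{-n}\mathbf 1_{[0,T_\beta^n1)}$; see~\cite{Par}. For irrational $x$, the expansion $(x)_\cf$ is its sequence of partial quotients, and $\mu_\cf$ is the Gauss measure. The \emph{cylinder} of $u$ is the set of numbers whose expansion starts with $u$. Its \emph{order} is $|u|$ and its measure is $\mu_b(u)$. A block is \emph{admissible} if its cylinder is nonempty. Put
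\[
\Delta_b(v,u)=\bigl|\occ(v,u)-|v|\,\mu_b(u)\bigr|.
\]
Then $\Delta_b(vv',u)\le\Delta_b(v,u)+\Delta_b(v',u)+|u|$, and changing, adding or deleting one digit of $v$ changes $\Delta_b(v,u)$ by $O(|u|)$.

\begin{definition}
A number $x\in[0,1)$ is \emph{normal to base $b$} if $\Delta_b((x)_b(0,n],u)=o(n)$ for every nonempty block $u$. It is \emph{simply normal to base $b$} if this holds when $|u|=1$. Rational numbers are not normal to base $\cf$. A number is \emph{absolutely normal} if it is normal to all integer bases, and \emph{absolutely abnormal} if it is normal to none of them.
\end{definition}

A nonempty cylinder of order $m$ in base $\beta$ is an interval $[x_0,x_0+\ell)$ with $\ell\le\beta^{-m}$, on which $T_\beta^mx=\beta^m(x-x_0)$. It is \emph{full} if $\ell=\beta^{-m}$. Let $E_j$ be the set of left endpoints of the nonempty cylinders of order $j$ whose last digit is not zero, and let $E_{\le m}=E_1\cup\dots\cup E_m$.

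\begin{lemma}\label{beta}
Fix a real base $\beta$.
\begin{enumerate}
\item Distinct points of $E_j$ are at distance at least $\beta^{-j}$. If $x<x'$ differ in their first $m$ digits, then $(x,x']$ meets $E_{\le m}$.
\item There are $O(\beta^m)$ admissible blocks of length $m$. For each $u$ and $\eps>0$ there is $\eta>0$ such that only $O(2^{-\eta m}\beta^m)$ of these blocks $v$ have $\Delta_\beta(v,u)>\eps m$.
\item Every interval $J\subseteq[0,1)$ contains a full cylinder of length at least a positive constant times $|J|/\log(2/|J|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x_0\in E_j$, lowering its $j$th digit by one gives the full cylinder $[x_0-\beta^{-j},x_0)$, whose interior misses $E_j$. If $x<x'$ first differ at digit $j$, then the cylinder of order $j$ containing $x'$ has its left endpoint in $E_j\cap(x,x']$.

(2) The cylinders of order $m$ have their left endpoints in $\{0\}\cup E_{\le m}$, so (1) gives the first claim. If the second failed, then for arbitrarily large $m$ there would be $2^{-o(m)}\beta^m$ admissible blocks in which the frequency of $u$ deviates from $\mu_\beta(u)$ by more than $\eps$, all in the same direction. Average the uniform measure on these blocks along the shift and pass to a limit, as in the proof of the variational principle \cite[Theorem 8.6]{Wal}. This gives an invariant measure on the $\beta$-shift that has entropy at least $\log\beta$ and differs from $\mu_\beta$. But the $\beta$-shift has entropy $\log\beta$, and $\mu_\beta$ is its only measure of maximal entropy~\cite{Hof}.

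(3) Let $m$ be least with $\beta^{-m}\le|J|/4$. By (1), $J$ meets $O(m)$ cylinders of order $m$. Those contained in $J$ cover at least half of $J$, so one of them is $[x_0,x_0+\ell)$ with $|J|=O(m\ell)$. If $m'$ is least with $\beta^{-m'}\le\ell$, then $[x_0,x_0+\beta^{-m'})$ is a full cylinder of order $m'$ and of length at least $\ell/\beta$.
\end{proof}

For continued fractions we use standard facts, found in~\cite{EW}. Let $w$ be a block of positive integers, and let $p'/q'$ and $p/q$ be the last two convergents of $[0;w]$. Write $q(w)=q$. The cylinder $[w]$ of $w$ consists of the irrational values on $(0,1)$ of
\begin{equation}\label{gw}
g_w(y)=\frac{p+p'y}{q+q'y}=\frac pq\pm\frac1{q^2}\cdot\frac{y}{1+(q'/q)y}.
\end{equation}
Its diameter is between $q^{-2}/2$ and $q^{-2}$. We have $q(wv)\ge2^{\lfloor|v|/2\rfloor}q(w)$. Almost every $x$ is normal to base $\cf$, and by L\'evy's theorem its denominators satisfy
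\[
\tfrac1n\log q_n\to\lambda=\pi^2/(12\ln^22)=1.71\ldots
\]

\subsection{On descriptive set theory}

Boldface symbols denote the Borel classes and lightface symbols their effective versions. The class $D_2(\bPi^0_3)$ consists of the differences of two $\bPi^0_3$ sets. A set of reals is \emph{complete} for a class if it belongs to the class and every subset of $\N^\N$ in the class is its preimage under a continuous map.

The numbers normal to a base $b$ form a $\bPi^0_3$ set. Indeed, after removing countably many endpoints of cylinders, none of which is normal, each digit is a continuous function, and the definition of normality has the form $\forall\exists\forall$.

Any sequence of $\bPi^0_3$ sets $A_i\subseteq\N^\N$ can be written as
\begin{equation}\label{nf}
A_i=\{z:\text{for every $r\in\N$ there are only finitely many $s\in\N$ with }R(i,r,s,z)\},
\end{equation}
where each $R(i,r,s,\cdot)$ is clopen. If the sets are uniformly $\Pi^0_3$, then $R$ can be taken computable; see~\cite{Rog}.

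\section{Main Theorem}

\begin{theorem}\label{main}
Let $b_1,b_2,\dots$ be any bases. Let $A_1,A_2,\dots$ be $\bPi^0_3$ subsets of $\N^\N$ such that $A_i=A_j$ whenever $b_i\sim b_j$. There is a continuous map $F:\N^\N\to(0,1)$ such that, for all $z$ and $i$:
\begin{enumerate}
\item[] If $z\in A_i$, then $F(z)$ is normal to base $b_i$.
\item[] If $z\notin A_i$, then $F(z)$ is not simply normal to base $b_i$.
\end{enumerate}
If $(b_i)$ is a computable list whose terms are algebraic numbers or $\cf$, and the $A_i$ are uniformly $\Pi^0_3$, then $F$ is computable, uniformly in these data.
\end{theorem}

The proofs of the theorem and its corollaries are in Section~\ref{end}. The first corollary is the reduction of \cite{BHS}, with more bases and a stronger negative alternative.

\begin{corollary}\label{sent}
From a $\Pi^0_3$ sentence of arithmetic one can compute an index of a real number $x$ with the following property. If the sentence is true, $x$ is normal to every algebraic base and to $\cf$. If it is false, $x$ is simply normal to none of these bases.
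\end{corollary}

\begin{corollary}\label{cplx}
Let $S$ and $S'$ be countable sets of bases, with no member of $S$ dependent on a member of $S'$. The set of numbers normal to every base in $S$ and to no base in $S'$ is nonempty. Moreover, it is
\begin{enumerate}
\item $\bPi^0_3$-complete, if $S\ne\emptyset$ and $S'=\emptyset$;
\item $D_2(\bPi^0_3)$-complete, if $S\neq\emptyset$ and $S'$ is finite and nonempty;
\item $\bPi^0_4$-complete, if $S'$ meets infinitely many dependence classes.
\end{enumerate}
\end{corollary}

The first assertion is Schmidt's theorem for arbitrary real bases and continued fractions. By (2), the numbers that are normal to a given base $\beta$, or absolutely normal, but not continued fraction normal form a $D_2(\bPi^0_3)$-complete set. By (3), the continued fraction normal, absolutely abnormal numbers form a $\bPi^0_4$-complete set.

For Pisot numbers, which include the integers greater than one, the hypothesis of Theorem~\ref{main} is also necessary.

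\begin{corollary}\label{pisot}
Let each $b_i$ be a Pisot number or $\cf$, and let $A_i\subseteq\N^\N$. There is a continuous $F:\N^\N\to[0,1)$ with $A_i=\{z:F(z)\text{ is normal to }b_i\}$ for all $i$ if and only if every $A_i$ is $\bPi^0_3$ and $A_i=A_j$ whenever $b_i\sim b_j$.
\end{corollary}

For other bases, Theorem~\ref{main} treats each dependence class as a unit. We do not determine when the members of one class can be separated. Sometimes they can. For almost every $\omega\in\{0,1\}^\N$, the number $\sqrt3\sum_n\omega_n3^{-n}$ is normal to base $3$, by~\cite{DGW}. Its expansion in base $\sqrt3$ is $\omega_10\,\omega_20\cdots$, which omits the admissible block $11$.

\section{Proofs}

As in~\cite{BHS}, the map $F$ is a composition of two reductions. The first turns $z$ into a sequence $f$ of nonnegative integers, where $f(k)=i\ge1$ is a request to damage normality to $b_i$ at stage $k$. The second turns $f$ into a continued fraction. Between the two we prove the estimates that allow a request to be met without harming the independent bases.

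\subsection{The first reduction}

\begin{definition}
Write the $A_i$ as in \eqref{nf}, and enumerate $\N^3$ effectively without repetition. Given $z$, if the $n$th triple $(i,r,s)$ satisfies $R(i,r,s,z)$, put $f_z(k)=i$ for $2^n\le k<(1+2^{-i-r})2^n$. Put $f_z(k)=0$ for all other $k\in\N$.
\end{definition}

The map $z\mapsto f_z$ is continuous, and it is computable if $R$ is.

\begin{lemma}\label{first}
The set of $k$ such that $f_z(k)\ge1$ and $z\in A_{f_z(k)}$ has density zero. If $z\notin A_i$, there are $\delta>0$ and arbitrarily large $K$ such that $f_z(k)=i$ for all $k\in[K,(1+\delta)K)$.
\end{lemma}

\begin{proof}
Given $\eps>0$, only finitely many pairs $(i,r)$ have $2^{-i-r}>\eps$. Those with $z\in A_i$ satisfy $R$ for only finitely many $s$. So for large $n$ the set in question has at most $\eps2^n+1$ elements in $[2^n,2^{n+1})$. For the second claim, take an $r$ that satisfies $R(i,r,s,z)$ for infinitely many $s$, and let $\delta=2^{-i-r}$.
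\end{proof}

\subsection{Cantor sets in real bases}

For each base $c$ fix a rational $\tau_c$ with $0<\tau_c<\mu_c(1)$, where $\mu_c(1)$ refers to the one-digit block $1$. We attach to $c$ two maps $\phi_0,\phi_1$ of $[0,1]$ into itself.
\begin{itemize}
\item If $c=\gamma$ is real, fix an integer $P>1/\tau_\gamma$ with $\gamma^{-P}<\min(1/4,1-1/\gamma)$, and let $\phi_i(y)=\gamma^{-P}(i+y)$.
\item If $c=\cf$, let $\phi_i(y)=1/(2+i+y)$.
\end{itemize}
In both cases $|\phi_i'|\le1/4$. Let $\omega_1,\omega_2,\dots$ be independent fair bits, and put
\[
\xi=\xi(\omega)=\lim_n\phi_{\omega_1}\cdots\phi_{\omega_n}(0).
\]
For $c=\cf$, the partial quotients of $\xi$ are $2$'s and $3$'s. For $c=\gamma$, the expansion of $\xi$ is $0^{P-1}\omega_10^{P-1}\omega_2\cdots$, because every tail of this sequence has value at most $\gamma^{-1}/(1-\gamma^{-P})<1$. In both cases the two halves of the range of $\xi$ are disjoint compact sets, and the derivatives $|\phi_i'|$ are bounded below. Hence there is $\alpha>0$ such that $\Prob(\xi\in J)=O(|J|^\alpha)$ for all intervals $J$.

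A \emph{placement} for $c$ is a map
\[
g(y)=x_0+\rho\,\frac{y}{1+\kappa y},\qquad 0<|\rho|\le1,\quad0\le\kappa\le1,
\]
that sends the range of $\xi$ into $[0,1)$, with $\kappa=0$ if $c$ is real. The composition $g_n=g\phi_{\omega_1}\cdots\phi_{\omega_n}$ is again a placement. Its parameters start at $(\rho_0,\kappa_0)=(\rho,\kappa)$ and satisfy
\begin{equation}\label{rec}
\rho_n=\gamma^{-P}\rho_{n-1},\ \ \kappa_n=0\quad(c=\gamma);\qquad
\rho_n=-\kappa_n^2\rho_{n-1},\ \ \kappa_n=\phi_{\omega_n}(\kappa_{n-1})\quad(c=\cf).
\end{equation}
Also $|\rho_n|/4\le|g_n'|\le|\rho_n|$ on $[0,1]$.

Given a real base $\beta$, put $t_n=-\log_\beta|\rho_n|$ and $m_n=\lfloor t_n\rfloor$. The increments $\sigma_n=t_n-t_{n-1}$ lie between two positive constants. Implied constants below never depend on the placement.

\begin{lemma}\label{ends}
For every real base $\beta$, every placement $g$ for $c$, and all $m\in\N$ and $r>0$,
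\[
\Prob\bigl(\dist(g(\xi),E_{\le m})\le r\bigr)=O\bigl((r\beta^m)^\alpha+t_0\,(r/|\rho|)^\alpha\bigr).
\]
\end{lemma}

\begin{proof}
Fix $j\le m$ and let $d=\min(\beta^{-j},|\rho|)$. We claim that $\dist(g(\xi),E_j)\le r$ has probability $O((r/d)^\alpha)$. We may assume $r\le d$. Stop at the first $n$ with $|\rho_n|\le d$, so that $|\rho_n|$ is comparable to $d$. Given $\omega_1,\dots,\omega_n$, the point $g(\xi)$ is the image under $g_n$ of a copy of $\xi$, and it lies in an interval of length $d$. By Lemma~\ref{beta}(1), at most four points of $E_j$ are within $r$ of this interval. Each is within $r$ of $g(\xi)$ with probability $O((r/d)^\alpha)$. This proves the claim. Now sum over $j\le t_0$ and over $t_0<j\le m$.
\end{proof}

\begin{lemma}\label{real}
Let $\beta\not\sim c$ be a real base, $u$ a nonempty block and $M>0$. For each $k$ let $g$ be a placement for $c$ with $|\rho|\ge2^{-k^3}$, and let $x=g(\xi)$. Then, as $k\to\infty$,
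\[
\E\max_{j\le Mk}\Delta_\beta\bigl((x)_\beta(m_0,m_0+j],u\bigr)=o(k).
\]
\end{lemma}

\begin{proof}
It suffices to show that every sequence of values of $k$ has a subsequence along which the estimate holds. Let $N$ be a constant multiple of $k$, so large that always $m_N\ge m_0+Mk$.

\medskip\noindent\emph{Step 1: a stationary limit.}
Let $\theta_n=t_n\bmod1\in\R/\Z$ and $B_n=(x)_\beta(m_{n-1},m_n]$. The blocks $B_n$ may be empty, and they range over a finite set. Choose $n$ uniformly in $\{1,\dots,N\}$, independently of $\omega$, and consider the process
\[
(\omega_{n+j},\kappa_{n+j},\theta_{n+j},B_{n+j})_{j\in\Z},
\]
padded arbitrarily where $n+j<1$. Along a subsequence of $k$ it converges in law to a stationary process, which we write as $(\omega_j,\kappa_j,\theta_j,B_j)_{j\in\Z}$.

In the limit the $\omega_j$ are independent fair bits, and $(\omega_j)_{j\ge1}$ is independent of the pair $(\theta_0,(\omega_j)_{j\le0})$. By \eqref{rec} and contraction, $\kappa_j$ is a function of $(\omega_i)_{i\le j}$. Also $\theta_j=\theta_{j-1}+\sigma_j$, where $\sigma_j=P\log_\beta\gamma$ if $c=\gamma$, and $\sigma_j=-2\log_\beta\kappa_j$ if $c=\cf$. Let $\W$ be the $\sigma$-algebra generated by all the $\omega_j$.

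The concatenation $Y=B_1B_2\cdots$ is the limit in law of the tail $(x)_\beta(m_n,\infty)$. Its prefix $Y_L=Y(0,L]$ is admissible, and it is determined by $B_1,\dots,B_{CL}$ for a constant $C\in\N$. We shall show that $Y$ has full entropy.

\medskip\noindent\emph{Step 2: $\theta_0$ is uniformly distributed and independent of $\W$.}
Fix an integer $d\ne0$ and let $\psi_j=\E(\ee(d\theta_j)\mid\W)$. Then $\psi_j$ is a fixed function of $(\omega_{j},\omega_{j-1},\dots)$, and $\psi_j=\ee(d\sigma_j)\psi_{j-1}$. We must show that $\psi_0=0$.

If $c=\gamma$, then $\sigma_j$ is an irrational constant, because $\beta\not\sim\gamma$. A Bernoulli shift has no eigenvalue other than $1$, so $\psi_0=0$.

Let $c=\cf$. By ergodicity $|\psi_0|$ is constant; suppose that it is not zero. Resample the bits $(\omega_j)_{j\le0}$ independently, keep the others, and mark the resulting variables with a prime. Approximating $\psi_0$ by functions of finitely many bits shows that $\psi_j/\psi_j'\to1$ in probability as $j\to\infty$. On the other hand, the chain rule gives
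\[
(\kappa_1\cdots\kappa_j)^2=\frac{|(\phi_{\omega_1}\cdots\phi_{\omega_j})'(0)|}{(1+\kappa_0\,\phi_{\omega_1}\cdots\phi_{\omega_j}(0))^2}.
\]
Therefore, with $\xi=\xi(\omega_1\omega_2\cdots)$, almost surely
\[
1=\lim_j\frac{\psi_j}{\psi_j'}=\frac{\psi_0}{\psi'_0}\;\ee\Bigl(2d\log_\beta\frac{1+\kappa_0\xi}{1+\kappa_0'\xi}\Bigr).
\]
Fix the two pasts. Almost surely $\kappa_0\ne\kappa_0'$, and then this equation has only countably many solutions $\xi$. This is a contradiction, since $\xi$ is independent of the pasts and has no atoms.

\medskip\noindent\emph{Step 3: the digits say little about $\theta_0$.}
Divide $\R/\Z$ into $Q$ equal arcs, and let $\Theta_j$ be the arc containing $\theta_j$. Let $h=\lim_JH(B_1,\dots,B_J\mid\W)/J$, which exists by subadditivity. Given $\W$, the tuple $(\Theta_0,\Theta_J,\dots,\Theta_{(s-1)J})$ is a function of $\theta_0$ with at most $sQ$ values. By stationarity,
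\[
H(B_1,\dots,B_{sJ}\mid\W)\le\log(sQ)+s\,H(B_1,\dots,B_J\mid\W,\Theta_0).
\]
Letting $s\to\infty$ gives $H(B_1,\dots,B_J\mid\W,\Theta_0)\ge Jh$. Hence
\[
I(\Theta_0;B_1,\dots,B_J\mid\W)\le H(B_1,\dots,B_J\mid\W)-Jh=o(J),
\]
uniformly in $Q$. From now on let $Q=\lceil\beta^L\rceil$. Taking $J=CL$ and using Step 2,
\begin{equation}\label{little}
H(\Theta_0\mid\W,Y_L)\ge L\log\beta-o(L).
\end{equation}

\medskip\noindent\emph{Step 4: two copies of the digits determine $\theta_0$.}
Return to finite $k$, and fix $D\in\N$. Let $x^*$ be obtained in the same way as $x$ after flipping the single bit $\omega_{n+D}$. Put $Y=(x)_\beta(m_n,\infty)$ and $Y^*=(x^*)_\beta(m_n,\infty)$. Flipping preserves the law of $(n,\omega)$ and does not change $m_n$. So $Y$ and $Y^*$ have the same law.

We have $|x-x^*|=|\rho_n|\delta$, where $\delta$ is a fixed continuous function of $\kappa_n$ and $(\omega_{n+j})_{j\ge1}$. It satisfies $\delta_D\le\delta\le4^{1-D}$ for some constant $\delta_D>0$. Write $\val(a)=\sum_ia_i\beta^{-i}$. If $x$ and $x^*$ share their first $m_n$ digits, then
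\begin{equation}\label{two}
|\val(Y)-\val(Y^*)|=\beta^{-t}\delta\quad\text{for some $t\in[0,1]$ congruent to $\theta_n$}.
\end{equation}
Otherwise $\dist(x,E_{\le m_n})\le4^{1-D}\beta^{-m_n}$. Each integer equals $m_n$ for only $O(1)$ values of $n$. So by Lemma~\ref{ends} the second alternative has probability
\[
O\Bigl(\frac1N\sum_{m=m_0}^{m_0+O(N)}\bigl(4^{-\alpha D}+\min(1,\,t_0\beta^{-\alpha(m-m_0)})\bigr)\Bigr)
=O\Bigl(4^{-\alpha D}+\frac{\log k}{k}\Bigr),
\]
where we used $t_0=O(k^3)$. Given $\eps>0$, choose $D$ so that this is less than $\eps$ for large $k$.

Pass to a further subsequence along which $Y^*$ converges jointly with the process of Step 1. Condition \eqref{two} is closed. Hence in the limit it holds, with $\theta_0$ in place of $\theta_n$, with probability at least $1-\eps$. There $\delta$ is $\W$-measurable. When \eqref{two} holds, $\delta$, $Y_L$ and $Y_L^*$ determine $t$ up to $O(\beta^{-L}/\delta_D)$, and so leave only $O_D(1)$ possibilities for $\Theta_0$. Thus
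\[
H(\Theta_0\mid\W,Y_L,Y_L^*)\le\eps\log Q+O_D(1).
\]
Together with \eqref{little}, this yields
\[
H(Y_L)=H(Y^*_L)\ge I(\Theta_0;Y_L^*\mid\W,Y_L)\ge(1-\eps)L\log\beta-o(L).
\]
The law of $Y$ does not depend on $\eps$, so $H(Y_L)\ge L\log\beta-o(L)$.

\medskip\noindent\emph{Step 5: conclusion.}
Let $p_L$ be the probability that $\Delta_\beta(Y_L,u)>\eps L$. By Lemma~\ref{beta}(2),
\[
H(Y_L)\le L\log\beta-p_L\eta L+O(1).
\]
So $p_L\to0$. Fix $L>1/\eps$ with $\E\Delta_\beta(Y_L,u)<2\eps L$. For large $k$ in the subsequence of Step 1,
\[
\E\sum_{n=1}^N\Delta_\beta\bigl((x)_\beta(m_n,m_n+L],u\bigr)\le2\eps LN.
\]
Since the $m_n$ have bounded gaps, the sum $\Sigma=\sum_{m=m_0}^{m_N}\Delta_\beta((x)_\beta(m,m+L],u)$ has expectation $O(\eps LN)$. For $j\le Mk$, cut $(m_0,m_0+j]$ into pieces of length $L$ and two end pieces. Averaging over the $L$ ways to do so gives
\[
\Delta_\beta\bigl((x)_\beta(m_0,m_0+j],u\bigr)\le\Sigma/L+O(L+k/L).
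\]
The expected maximum is therefore $O(\eps k+L)$. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Cantor sets and continued fractions}

Let $\mathcal X=\mathrm{SL}_2(\R)/\mathrm{SL}_2(\Z)$ be the space of unimodular lattices in the plane, with its Haar probability measure. Put
\[
\mathbf a(T)=\begin{pmatrix}T^{1/2}&0\\0&T^{-1/2}\end{pmatrix},\qquad
\mathbf u(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
\Lambda(x,T)=\mathbf a(T)\mathbf u(x)\Z^2.
\]
The injectivity radius $\inj$ is bounded below on compact subsets of $\mathcal X$, and $\inj(\mathbf a(T)\Lambda)\ge\inj(\Lambda)/T$ for $T\ge1$. A probability measure on $\R$ is \emph{self-similar} if it is a convex combination, with positive weights, of its images under finitely many invertible affine maps without a common fixed point. Examples are Lebesgue measure on $[0,1]$ and the law of $\xi$ for a real base.

\begin{theorem}[{\cite[Theorem B]{BHZ}}]\label{bhz}
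For every self-similar measure $\nu$ there is $\eta>0$ with the following property. If $\Psi$ is smooth on $\mathcal X$, bounded, and has bounded first derivatives, then for all $T>1$ and $\Lambda\in\mathcal X$,
\[
\int\Psi(\mathbf a(T)\mathbf u(s)\Lambda)\,d\nu(s)=\int_{\mathcal X}\Psi+O_{\nu,\Psi}\bigl(\inj(\Lambda)^{-1}T^{-\eta}\bigr).
\]
\end{theorem}

\begin{lemma}\label{cfl}
Let $c=\gamma$ be real and let $u$ be a nonempty block. For each $k$, let $w$ be a block of positive integers and let $[x_0,x_0+\rho]\subseteq g_w([0,1])$, with $\rho\ge q(w)^{-2}k^{-3}$. Let $v$ be the block of the $k$ partial quotients that follow $w$ in $x=x_0+\rho\xi$. Then, in probability,
\[
\frac1k\Delta_\cf(v,u)\to0\qquad\text{and}\qquad\frac1k\log\frac{q(wv)}{q(w)}\to\lambda.
\]
\end{lemma}

\begin{proof}
Let $q=q(w)$ and $j_0=\lceil\log q\rceil+1$. The last two convergents of $w$ give a basis of $\Lambda(x_0,q^2)$ whose coordinates have absolute value at most $1$. So these lattices stay in a fixed compact set. Since $1\le\rho^{-1}q^{-2}\le k^3$, we get $\inj(\Lambda(x_0,1/\rho))^{-1}=O(k^3)$. Moreover,
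\[
\Lambda(x,4^j)=\mathbf a(4^j\rho)\,\mathbf u(\xi)\,\Lambda(x_0,1/\rho).
\]
By Theorem~\ref{bhz}, the law of $\Lambda(x,4^j)$ converges weakly to Haar measure whenever $k\to\infty$ and $j\ge j_0+\sqrt k$. Thus for every bounded, almost everywhere continuous $\Psi$,
\begin{equation}\label{equi}
\sup_{j\ge j_0+\sqrt k}\Bigl|\E\,\Psi(\Lambda(x,4^j))-\int_{\mathcal X}\Psi\Bigr|\to0.
\end{equation}

Call a lattice vector $(s,t)$ \emph{minimal}, of height $t>0$, if the only lattice points in $[-|s|,|s|]\times[-t,t]$ are $0$ and $\pm(s,t)$. Let $h_1<h_2<\cdots$ be those heights of minimal vectors that are at least $1$. Let $\Phi_u(\Lambda)$ be the number of $i\in\{1,2\}$ such that $h_i<2$ and
\[
\bigl(\lfloor h_{i+1}/h_i\rfloor,\dots,\lfloor h_{i+|u|}/h_{i+|u|-1}\rfloor\bigr)=u.
\]
Here we also allow the empty block, with $\mu_\cf(u)=1$.

Almost every lattice has no nonzero vector on the axes or on the lines $t=1$ and $t=2$. Such a lattice has infinitely many heights $h_i$. Its independent vectors have no ties in $|s|$ or $|t|$, and no integer ratio of heights. Minimal vectors satisfy $|s|t\le1$ by Minkowski's theorem, so only finitely many vectors are relevant to $\Phi_u$ near this lattice. Hence $\Phi_u$ is locally constant there.

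Convergents are the best approximations, and $\lfloor q_{n+1}/q_n\rfloor$ is the $(n+1)$st partial quotient when $q_n\ge2$. So for irrational $y$ and $j\ge1$,
\begin{equation}\label{count}
\Phi_u(\Lambda(y,4^j))=\#\{n:2^j\le q_n(y)<2^{j+1},\ (y)_\cf(n,n+|u|]=u\}.
\end{equation}
Average \eqref{count} over $j\le J$, integrate over $y\in(0,1)$, and let $J\to\infty$. Theorem~\ref{bhz} for Lebesgue measure applies on the left. L\'evy's theorem and almost everywhere normality apply on the right. We obtain $\int\Phi_u=\mu_\cf(u)/\lambda$.

The map $\mathbf a(4)$ is ergodic on $\mathcal X$; see~\cite{EW}. So
\[
\Psi_L=\Bigl|\frac1L\sum_{i=0}^{L-1}\Phi_u\circ\mathbf a(4^i)-\frac{\mu_\cf(u)}\lambda\Bigr|
\]
has integral tending to $0$ with $L$. Apply \eqref{equi} to $\Psi_L$ at $j=j_0,j_0+L,j_0+2L,\dots$, discarding the values below $j_0+\sqrt k$, and then let $L$ grow. This gives
\[
\E\max_{J\le2k}\Bigl|\sum_{j=j_0}^{j_0+J-1}\Phi_u(\Lambda(x,4^j))-\frac{J\mu_\cf(u)}\lambda\Bigr|=o(k).
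\]
Almost surely $x$ is irrational and lies in $[w]$. Up to $O(1)$, the sum counts the occurrences of $u$ after $w$ and before the denominators reach $2^{j_0+J}$. Since $\lambda<2$, the case of the empty block shows that $\log q(wv)=j_0+\lambda k+o(k)$ in probability. The case of $u$ then shows that $\occ(v,u)=k\mu_\cf(u)+o(k)$ in probability.
\end{proof}

\subsection{The second reduction}

We build the output through its continued fraction while watching its digits in the other bases, as is done for absolutely normal numbers in~\cite{BY}. For a block $w$ of positive integers, put $n_\cf(w)=|w|$ and $n_\beta(w)=\lfloor\log_\beta q(w)^2\rfloor$.

\begin{definition}
A \emph{$k$-extension} of $w$ is a block $v$ of $k$ positive integers with $q(wv)\le4^kq(w)$. Its \emph{new blocks} in base $b$ are the blocks $(x)_b(n_b(w),n_b(wv)]$ for $x\in[wv]$. Let $\eps_{b,u}(w,v)$ be the maximum of $\Delta_b(y,u)/k$ over these new blocks $y$. We say that $v$ \emph{spoils} $c$ if $\occ(y,1)\le\tau_c|y|$ for every new block $y$ in base $c$.
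\end{definition}

The set of $k$-extensions of $w$ is finite and nonempty. For each base $b$ there is a constant $C_b$ such that every $k$-extension satisfies
\begin{equation}\label{len}
k/C_b-C_b\le n_b(wv)-n_b(w)\le C_bk.
\end{equation}

\begin{lemma}\label{ext}
Fix a base $c$, finitely many pairs $(b,u)$ with $b\not\sim c$, and $\eps>0$. For all sufficiently large $k$, every $w$ with $q(w)\le2^{k^2}$ has a $k$-extension $v$ that spoils $c$ and satisfies $\eps_{b,u}(w,v)\le\eps$ for all these pairs.
\end{lemma}

\begin{proof}
It suffices to consider an arbitrary choice of one block $w$ for each $k$. If $c=\cf$, let $g=g_w$, which is a placement by \eqref{gw}. If $c=\gamma$, use Lemma~\ref{beta}(3) to find a full cylinder $[x_0,x_0+\gamma^{-m})$ inside $g_w((0,1))$, and let $g(y)=x_0+\gamma^{-m}y$. In both cases, for large $k$,
\[
2^{-k^3}\le q(w)^{-2}k^{-3}\le|\rho|\le q(w)^{-2}.
\]
Let $x=g(\xi)$, and let $v$ be the $k$ partial quotients of $x$ that follow $w$. We show that $v$ works with probability tending to $1$.

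If $c=\cf$, then $v\in\{2,3\}^k$, so $v$ is a $k$-extension and spoils $c$. If $c$ is real, Lemma~\ref{cfl} shows that, with probability tending to $1$, $v$ is a $k$-extension and meets the conditions for $b=\cf$.

Now let $\beta$ be one of the real bases involved, possibly $c$ itself. For each of the $O(k)$ values $n$ that \eqref{len} allows for $n_\beta(wv)$, Lemma~\ref{ends} gives
\[
\Prob\bigl(\dist(x,E_{\le n-\lceil\sqrt k\rceil})\le\beta^{-n}\bigr)=O(\beta^{-\alpha\sqrt k}),
\]
because $t_0=O(k^3)$ and $\beta^{-n}/|\rho|$ is exponentially small in $k$. With probability tending to $1$, none of these events occurs. The diameter of $[wv]$ is at most $\beta^{-n_\beta(wv)}$. So by Lemma~\ref{beta}(1), every new block in base $\beta$ then agrees with that of $x$, except in its last $\lceil\sqrt k\rceil$ digits.

Finally, $m_0=n_\beta(w)+O(\log k)$. If $\beta\not\sim c$, Lemma~\ref{real} therefore gives $\eps_{\beta,u}(w,v)\le\eps$ with probability tending to $1$. If $\beta=c$, the digits of $x$ after position $m_0=m$ are those of $\xi$. Then the frequency of $1$ in every new block is at most $1/P+o(1)$, which is less than $\tau_c$.
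\end{proof}

Enumerate effectively the pairs $(j_s,u_s)$, $s\in\N$, formed by an index $j_s\in\N$ and a nonempty block $u_s$. For a $k$-extension $v$ of $w$ and for $i\ge1$, put
\[
\err_i(w,v)=\sum_{s:\ b_{j_s}\not\sim b_i}2^{-s}\min\bigl(1,\eps_{b_{j_s},u_s}(w,v)\bigr).
\]
Let $\err_0(w,v)$ be the same sum taken over all $s$. Fix rational numbers $\err_i^*(w,v)$ within $1/k$ of these values.

\begin{definition}\label{second}
Given a sequence $f$ of nonnegative integers, let $w_0$ be empty. At stage $k\geq1$, let $i=f(k)$ and choose a $k$-extension $v_k$ of $w_{k-1}$ as follows.
\begin{itemize}
\item Suppose that $i\ge1$ and that some $k$-extension spoils $b_i$ and has $\err_i^*\le1/i$. Among these choose one that minimizes $\err_i^*$. We say that the stage \emph{acts for $i$}.
\item Otherwise choose a $k$-extension that minimizes $\err_0^*$. We say that the stage \emph{acts for $0$}.
\end{itemize}
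Break ties lexicographically, and put $w_k=w_{k-1}v_k$. Let $X(f)$ be the number with continued fraction expansion $v_1v_2\cdots$.
\end{definition}

\begin{lemma}\label{comp}
The map $X$ is continuous. If $(b_i)$ is a computable list whose terms are algebraic or $\cf$, then $X$ can be taken computable, uniformly in the list.
\end{lemma}

\begin{proof}
The block $w_k$ depends only on $f(1),\dots,f(k)$. For an algebraic base the endpoints of the cylinders are computable algebraic numbers, so the new blocks can be listed. The numbers $\mu_b(u)$ are uniformly computable from the formulas for the densities, and so we can compute suitable $\tau_b$.

Dependence is decidable. Indeed, dependent algebraic bases $\beta,\gamma$ are positive integer powers of some $\zeta>1$ in $\Q(\beta,\gamma)$. The degree and height of $\zeta$ are bounded in terms of $\beta$ and $\gamma$, which leaves a computable finite list of candidates. Hence spoiling is decidable and the $\err_i$ are uniformly computable.
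\end{proof}

\begin{lemma}\label{verify}
Let $j\in\N$.
\begin{enumerate}
\item If $\{k:f(k)\ge1,\ b_{f(k)}\sim b_j\}$ has density zero, then $X(f)$ is normal to base $b_j$.
\item If there are $\delta>0$ and arbitrarily large $K$ such that $f(k)=j$ for all $k\in[K,(1+\delta)K)$, then $X(f)$ is not simply normal to base $b_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $q(w_{k-1})\le2^{k^2}$, so Lemma~\ref{ext} applies at every large stage. For fixed $i\ge1$, it shows that the least value of $\err_i$ among the $k$-extensions of $w_{k-1}$ that spoil $b_i$ tends to $0$. In particular, all but finitely many stages with $f(k)=i$ act for $i$. The least value of $\err_0$ among all $k$-extensions also tends to $0$: apply the lemma with a real base $c$ that is independent of the finitely many bases under consideration.

Let $\eps_k=\err_i(w_{k-1},v_k)$, where stage $k$ acts for $i$. We claim that $\eps_k\to0$. For any $i_0$, the stages acting for some $i>i_0$ have $\eps_k\le1/i_0+1/k$. Along the stages acting for each of $0,\dots,i_0$, the preceding paragraph gives $\eps_k\to0$. This proves the claim.

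Write $b=b_j$, and let $y_k=(X(f))_b(n_b(w_{k-1}),n_b(w_k)]$. The expansion of $X(f)$ in base $b$ is $y_1y_2\cdots$. By \eqref{len}, $|y_k|$ is comparable to $k$ for large $k$.

(1) Fix $u$. Outside a set of stages of density zero, the term for $(j,u)$ appears in $\eps_k$, and so $\Delta_b(y_k,u)=o(k)$. At every stage $\Delta_b(y_k,u)=O(k)$. Hence $\Delta_b(y_1\cdots y_K,u)=o(K^2)$. This block has length comparable to $K^2$, and the next stage adds only $O(K)$ digits. So $X(f)$ is normal to base $b$.

(2) For all large such $K$, every stage in $[K,(1+\delta)K)$ acts for $j$. These stages produce a block in which the digit $1$ has frequency at most $\tau_b<\mu_b(1)$. The length of this block is at least a fixed positive multiple of $K^2$, and only $O(K^2)$ digits precede it. So the frequency of $1$ in the expansion does not converge to $\mu_b(1)$.
\end{proof}

\subsection{Proof of the main theorem and corollaries}\label{end}

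\begin{proof}[Proof of Theorem~\ref{main}]
Let $F(z)=X(f_z)$. By Lemma~\ref{comp}, $F$ is continuous, and it is computable in the effective case. Suppose $z\in A_j$. Then $z\in A_i$ whenever $b_i\sim b_j$, so Lemma~\ref{first} and Lemma~\ref{verify}(1) show that $F(z)$ is normal to base $b_j$. If $z\notin A_j$, Lemma~\ref{first} and Lemma~\ref{verify}(2) show that it is not simply normal to that base.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sent}]
List $\cf$ and all algebraic numbers greater than $1$. Let every $A_i$ be the $\Pi^0_3$ set that equals $\N^\N$ if the sentence is true and is empty otherwise. Evaluate $F$ at a constant sequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cplx}]
Normality to each base is $\bPi^0_3$, so the set belongs to the stated class. We apply Theorem~\ref{main} to a list of $S\cup S'$, with repetitions if needed.

Assigning $\N^\N$ to the bases in $S$ and $\emptyset$ to those in $S'$ shows that the set is nonempty. For (1) and (2), assign a $\bPi^0_3$ set $A$ to the bases in $S$ and a $\bPi^0_3$ set $A'$ to those in $S'$. The preimage of our set is then $A$ in case (1), and $A\setminus A'$ in case (2). For (3), write a given $\bPi^0_4$ set as the complement of $\bigcup_nA'_n$, with each $A'_n$ in $\bPi^0_3$. Assign $\N^\N$ to the bases in $S$, and assign $A'_n$ to the bases of the $n$th dependence class in $S'$.
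\end{proof}

\begin{proof}[Proof of Corollary~\ref{pisot}]
Sufficiency follows from Theorem~\ref{main}. For necessity we need only that dependent Pisot numbers $\beta,\gamma$ have the same normal numbers. The argument is of a known kind, compare~\cite{AKK}, and we include it.

Let $\beta^r=\gamma^p$ with $r,p\in\N$. A Pisot number generates the same field as each of its positive powers, so $\Q(\beta)=\Q(\gamma)$. For $x\in[0,1)$, the difference $T_\beta^{rn}x-T_\gamma^{pn}x$ is an algebraic integer of this field and has absolute value less than $1$. Its other conjugates are bounded by convergent geometric series. So it takes only finitely many values as $n$ varies.

Suppose that $x$ is normal to base $\beta$. The sequence $(T_\beta^{rn}x)_n$ visits each interval $J$ with upper frequency $O(|J|)$. Hence so does $(T_\gamma^{pn}x)_n$, and therefore so does $(T_\gamma^nx)_n$. Every limit of the empirical measures of the last sequence is thus absolutely continuous. It gives no mass to the discontinuities of $T_\gamma$, so it is invariant, and by ergodicity it equals $\mu_\gamma$. Hence $x$ is normal to base $\gamma$.
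\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AJKM} D. Airey, S. Jackson, D. Kwietniak and B. Mance. Borel complexity of sets of normal numbers via generic points in subshifts with specification. \emph{Trans. Amer. Math. Soc.} 373, 2020.

\bibitem{AKK} S. Akiyama, H. Kaneko and D. H. Kim. Generic point equivalence and Pisot numbers. \emph{Ergodic Theory Dynam. Systems} 40, 2020.

\bibitem{Alg} A. Algom. Recent progress on pointwise normality of self-similar measures. arXiv:2504.18192.

\bibitem{Aus} T. Austin. A new dynamical proof of the Shmerkin--Wu theorem. \emph{J. Mod. Dyn.} 18, 2022.

\bibitem{BHS} V. Becher, P. A. Heiber and T. A. Slaman. Normal numbers and the Borel hierarchy. \emph{Fund. Math.} 226, 2014.

\bibitem{BS} V. Becher and T. A. Slaman. On the normality of numbers to different bases. \emph{J. London Math. Soc.} 90, 2014.

\bibitem{BY} V. Becher and S. A. Yuhjtman. On absolutely normal and continued fraction normal numbers. \emph{Int. Math. Res. Not.}, 2019.

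\bibitem{BHZ} T. B\'enard, W. He and H. Zhang. Khintchine dichotomy for self-similar measures. arXiv:2409.08061.

\bibitem{DGW} Y. Dayan, A. Ganguly and B. Weiss. Random walks on tori and normal numbers in self-similar sets. \emph{Amer. J. Math.} 146, 2024.

\bibitem{EW} M. Einsiedler and T. Ward. \emph{Ergodic Theory with a View towards Number Theory}. Springer, 2011.

\bibitem{Fur} H. Furstenberg. Intersections of Cantor sets and transversality of semigroups. In \emph{Problems in Analysis}. Princeton University Press, 1970.

\bibitem{HS} M. Hochman and P. Shmerkin. Equidistribution from fractal measures. \emph{Invent. Math.} 202, 2015.

\bibitem{Hof} F. Hofbauer. $\beta$-shifts have unique maximal measure. \emph{Monatsh. Math.} 85, 1978.

\bibitem{JMV} S. Jackson, B. Mance and J. Vandehey. On the Borel complexity of continued fraction normal, absolutely abnormal numbers. arXiv:2111.11522.

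\bibitem{KL} H. Ki and T. Linton. Normal numbers and subsets of $\N$ with given densities. \emph{Fund. Math.} 144, 1994.

\bibitem{Par} W. Parry. On the $\beta$-expansions of real numbers. \emph{Acta Math. Acad. Sci. Hungar.} 11, 1960.

\bibitem{Rog} H. Rogers, Jr. \emph{Theory of Recursive Functions and Effective Computability}. MIT Press, 1987.

\bibitem{Sch} W. M. Schmidt. \"Uber die Normalit\"at von Zahlen zu verschiedenen Basen. \emph{Acta Arith.} 7, 1961/62.

\bibitem{Shm} P. Shmerkin. On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions. \emph{Ann. of Math.} 189, 2019.

\bibitem{SW} D. Simmons and B. Weiss. Random walks on homogeneous spaces and Diophantine approximation on fractals. \emph{Invent. Math.} 216, 2019.

\bibitem{Wal} P. Walters. \emph{An Introduction to Ergodic Theory}. Springer, 1982.

\bibitem{Wu} M. Wu. A proof of Furstenberg's conjecture on the intersections of $\times p$- and $\times q$-invariant sets. \emph{Ann. of Math.} 189, 2019.

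\end{thebibliography}

\end{document}
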